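# The Aizenman–Warzel multi-level Wegner bound by a rank argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman and Warzel bounded the probability that an operator with random potential has eigenvalues in $n$ prescribed sets, with eigenfunctions of distinct profiles. Their proof rests on Bernstein's theorem on the number of roots of a polynomial system. We prove the same theorem, with the same sharp constant $n!$, using only linear algebra and calculus. The constant appears as the number of terms in an $n\times n$ determinant.

## 1. The theorem

Let $\Lambda$ be a finite set and let $T$ be a Hermitian operator on $\ell^2(\Lambda)=\mathbb C^\Lambda$. For $V\in\mathbb R^\Lambda$ put
$$H(V)=T+\operatorname{diag}(V).$$
The potential $V$ is random, and its entries need not be independent. We assume only the following.

**(R)** For each $x\in\Lambda$, the conditional distribution of $V_x$ given $(V_y)_{y\ne x}$ has a density bounded by a constant $\rho$.

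We write $|\cdot|$ for Lebesgue measure or cardinality, as appropriate.

**Theorem** (Aizenman–Warzel [1, Theorem 3.1]). *Assume (R). Let $I_1,\dots,I_n\subseteq\mathbb R$ be Borel sets, let $B_1,\dots,B_n\subseteq\Lambda$, and let $\alpha>0$. Let $\mathcal E_\alpha$ be the event that $H(V)$ has normalized eigenvectors $\psi_1,\dots,\psi_n$, with eigenvalues in $I_1,\dots,I_n$ respectively, such that*
$$\sum_{x_1\in B_1}\cdots\sum_{x_n\in B_n}\Big|\det\big(|\psi_j(x_k)|^2\big)_{j,k=1}^n\Big|\ \ge\ \alpha^n .$$
*Then*
$$\mathbb P(\mathcal E_\alpha)\ \le\ \frac{n!}{\alpha^n}\,\rho^n\prod_{j=1}^n|I_j|\,|B_j| .$$

### Previous work

Wegner [14] bounded the probability of one eigenvalue in an interval. Minami [12] treated two eigenvalues in one interval, and [3, 8] treated any number. Combes, Germinet and Klein [5] simplified those estimates and extended them to several intervals. Their $n$-fold product bound concerns the event that the intervals contain at least $1,2,\dots,n$ eigenvalues in some order, so it does not cover the theorem above. Klopp [11] used the Jacobian of two eigenvalues to prove decorrelation estimates in the localized regime.

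The only proof of the theorem that I know of is the original one. It changes variables from $n$ potential values to $n$ eigenvalues. The main difficulty is to show that this map is at most $n!$-to-one where its Jacobian is nonzero. In [1] this is deduced from Bernstein's theorem [4], applied to $n$ characteristic polynomials. The multihomogeneous Bézout theorem would also serve, whereas the ordinary Bézout theorem, applied to the same polynomials, gives only $n^n$. For $n=|\Lambda|$, the bound $n!$ goes back to Friedland's work on the additive inverse eigenvalue problem [7].

### What is new

We keep the change of variables from [1] and simplify the rest.

1. **The bound $n!$ is proved directly**, in a few lines, by computing the rank of one matrix in two ways. This replaces both Bernstein's theorem and the verification that the counted roots are isolated. The determinants in the theorem are themselves the diagonal entries of that matrix.
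2. **There is no approximation step.** The proof in [1] first assumes that each interval contains exactly one eigenvalue, and then removes this assumption by a limit of fine partitions. We sum over eigenvalue labels instead, which treats arbitrary Borel sets at once.

We also replace the inductive proof of spectral simplicity in [1, Appendix B] by the standard discriminant argument, which suffices under (R).

The identity behind the count is the classical orthogonality relation of multiparameter spectral theory [2, 13]. See [6, §3] for the same calculation for Heine–Stieltjes polynomials. The link between inverse eigenvalue problems and multiparameter problems is also known [9], and bounding the size of a set by the rank of a diagonal matrix is a standard device in combinatorics. The observation here is that, for rank-one perturbations, the orthogonality relation involves a form of rank at most $n!$, and that this gives the theorem. We use no result from these sources.

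### Tools

We use three textbook facts.

**(a)** The zero set of a nonzero polynomial on $\mathbb R^d$ has Lebesgue measure zero.

**(b)** A simple eigenvalue $\lambda$ of $H(V)$ depends smoothly on $V$, and $\partial\lambda/\partial V_x=|\varphi(x)|^2$, where $\varphi$ is a corresponding normalized eigenvector. This is the Feynman–Hellmann formula [10, Chapter II].

**(c)** If $O\subseteq\mathbb R^n$ is open, $\Phi:O\to\mathbb R^n$ is $C^1$ with nowhere vanishing Jacobian, and $I\subseteq\mathbb R^n$ is Borel, then
$$\int_O \mathbf 1_I(\Phi(t))\,|\det\Phi'(t)|\,dt=\int_I\#\Phi^{-1}(E)\,dE .$$
To see this, split $O$ into countably many Borel pieces, each contained in an open set on which $\Phi$ is a diffeomorphism, and add the usual change-of-variables formulas.

## 2. The count

Given sites $\mathbf x=(x_1,\dots,x_n)\in\Lambda^n$, write
$$V^t=V+\sum_{k=1}^n t_k\delta_{x_k}\qquad(t\in\mathbb R^n),$$
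where $\delta_x$ is the coordinate vector at $x$.

**Lemma.** *Fix $V\in\mathbb R^\Lambda$, $\mathbf x\in\Lambda^n$ and $E\in\mathbb R^n$. There are at most $n!$ points $t\in\mathbb R^n$ for which there exist vectors $\psi_1^t,\dots,\psi_n^t$ with*
$$H(V^t)\psi_j^t=E_j\psi_j^t\quad(1\le j\le n),\qquad \det\big(|\psi_j^t(x_k)|^2\big)_{j,k}\ne0 .$$

*Proof.* Let $S$ be any finite set of such points, and choose the vectors $\psi_j^t$ for each $t\in S$. For $s,t\in S$ define
$$M(s,t)=\Big(\overline{\psi_j^s(x_k)}\,\psi_j^t(x_k)\Big)_{j,k=1}^n,\qquad G_{st}=\det M(s,t).$$
The vectors $\psi_j^s$ and $\psi_j^t$ are eigenvectors of Hermitian operators with the same eigenvalue $E_j$. So for every $j$,
$$0=\big\langle\psi_j^s,\,\big(H(V^t)-H(V^s)\big)\psi_j^t\big\rangle=\sum_{k=1}^n M(s,t)_{jk}\,(t_k-s_k).$$
Thus $M(s,t)$ annihilates $t-s$, and $G_{st}=0$ for $s\ne t$. By hypothesis $G_{tt}\ne0$. Hence the $S\times S$ matrix $G$ has rank $|S|$.

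On the other hand, expanding the determinant gives
$$G_{st}=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\,\overline{u_\pi(s)}\,u_\pi(t),\qquad u_\pi(t)=\prod_{j=1}^n\psi_j^t(x_{\pi(j)}).$$
So $G$ is a sum of $n!$ matrices of rank at most one, and $|S|\le n!$. ∎

## 3. Proof of the theorem

Put $I=I_1\times\dots\times I_n$ and $B=B_1\times\dots\times B_n$.

**Step 1: passing to Lebesgue measure.** Let $f:\mathbb R^\Lambda\to[0,\infty]$ be Borel. By (R) and the translation invariance of Lebesgue measure,
$$\mathbb E f(V)\le\rho\,\mathbb E\int_{\mathbb R}f(V+\tau\delta_x)\,d\tau\qquad(x\in\Lambda).$$
Applying this successively at any sites $x_1,\dots,x_n$ gives
$$\mathbb E f(V)\le\rho^n\,\mathbb E\int_{\mathbb R^n}f(V^t)\,dt. \tag{1}$$
Applying it at all the sites of $\Lambda$ shows that Lebesgue null subsets of $\mathbb R^\Lambda$ have probability zero.

**Step 2: labelling the eigenvalues.** Let $U$ be the set of $V$ for which $H(V)$ has simple spectrum. Its complement is the zero set of the discriminant of $H(V)$, which is a polynomial in $V$. This polynomial is nonzero: if $W$ has distinct entries, then $H(rW)/r=\operatorname{diag}(W)+T/r$ has simple spectrum for large $r$. So $U$ is open, and $\mathbb P(V\in U)=1$ by (a) and Step 1.

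On $U$, let $\lambda_1<\dots<\lambda_{|\Lambda|}$ be the eigenvalues, with normalized eigenvectors $\varphi_1,\dots,\varphi_{|\Lambda|}$. For $\mathbf i\in\{1,\dots,|\Lambda|\}^n$ and $\mathbf x\in\Lambda^n$ set
$$\lambda_{\mathbf i}=(\lambda_{i_1},\dots,\lambda_{i_n}),\qquad D_{\mathbf i,\mathbf x}=\det\big(|\varphi_{i_j}(x_k)|^2\big)_{j,k}.$$
These are smooth functions on $U$ by (b). Define
$$F_{\mathbf x}=\sum_{\mathbf i}\mathbf 1_I(\lambda_{\mathbf i})\,|D_{\mathbf i,\mathbf x}|\quad\text{on }U,\qquad F_{\mathbf x}=0\quad\text{off }U.$$
For $V\in U$, the event $\mathcal E_\alpha$ says that some $\mathbf i$ satisfies $\lambda_{\mathbf i}\in I$ and $\sum_{\mathbf x\in B}|D_{\mathbf i,\mathbf x}|\ge\alpha^n$. This is a Borel condition, and it implies $\sum_{\mathbf x\in B}F_{\mathbf x}\ge\alpha^n$. Therefore
$$\alpha^n\,\mathbb P(\mathcal E_\alpha)\le\sum_{\mathbf x\in B}\mathbb E F_{\mathbf x}(V). \tag{2}$$

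**Step 3: changing variables.** Fix $V\in\mathbb R^\Lambda$ and $\mathbf x\in\Lambda^n$. On the open set
$$O_{\mathbf i}=\{t\in\mathbb R^n:\ V^t\in U,\ D_{\mathbf i,\mathbf x}(V^t)\ne0\},$$
the map $t\mapsto\lambda_{\mathbf i}(V^t)$ has Jacobian $D_{\mathbf i,\mathbf x}(V^t)$, by (b). Applying (c) and summing over $\mathbf i$ gives
$$\int_{\mathbb R^n}F_{\mathbf x}(V^t)\,dt=\int_I\#\big\{(\mathbf i,t):\ t\in O_{\mathbf i},\ \lambda_{\mathbf i}(V^t)=E\big\}\,dE .$$
For each $E$, the Lemma shows that at most $n!$ points $t$ occur in these pairs. Each such $t$ occurs with only one $\mathbf i$, because $H(V^t)$ has simple spectrum. So the integral is at most $n!\,|I|$, and (1) gives
$$\mathbb E F_{\mathbf x}(V)\le n!\,\rho^n\prod_{j=1}^n|I_j|. \tag{3}$$
Substituting (3) into (2) proves the theorem. ∎

## 4. Remarks

**Multiparameter spectral averaging.** The averaging principle of [1, Lemma 3.2] also follows from (3). Let $P_J$ be the spectral projection of $H(V)$ for a Borel set $J$. On $U$ we have $\langle\delta_x,P_J\delta_x\rangle=\sum_i\mathbf 1_J(\lambda_i)|\varphi_i(x)|^2$. Since a determinant is linear in each row,
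$$\det\big(\langle\delta_{x_k},P_{I_j}\delta_{x_k}\rangle\big)_{j,k}=\sum_{\mathbf i}\mathbf 1_I(\lambda_{\mathbf i})\,D_{\mathbf i,\mathbf x}.$$
The right side has absolute value at most $F_{\mathbf x}$, so
$$\mathbb E\,\Big|\det\big(\langle\delta_{x_k},P_{I_j}\delta_{x_k}\rangle\big)_{j,k}\Big|\le n!\,\rho^n\prod_{j=1}^n|I_j| .$$

**Sharpness.** The diagonal case, used in [1] to motivate the number $n!$, shows that the constant cannot be improved. Take $\Lambda=\{1,\dots,n\}$, $T=0$ and $V$ uniform on $[0,1]^n$, so that $\rho=1$. Take $B_j=\{j\}$, $\alpha=1$ and disjoint intervals $I_j\subseteq[0,1]$. Then $\mathcal E_\alpha$ says that some permutation of $(V_1,\dots,V_n)$ lies in $I$. This has probability exactly $n!\prod_j|I_j|$.

**Scope of the Lemma.** Its proof uses neither finite dimension nor simplicity of the spectrum. Let $H_0$ be self-adjoint on any Hilbert space, and let $A_1,\dots,A_n$ be self-adjoint of finite ranks $r_1,\dots,r_n$. Fix $E\in\mathbb R^n$. Then there are at most $n!\,r_1\cdots r_n$ points $t\in\mathbb R^n$ at which $H_0+\sum_kt_kA_k$ has eigenvectors $\psi_j^t$ with eigenvalues $E_j$ and $\det(\langle\psi_j^t,A_k\psi_j^t\rangle)\ne0$.

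Indeed, take $M(s,t)_{jk}=\langle\psi_j^s,A_k\psi_j^t\rangle$. As before, $G$ is diagonal and invertible. For fixed $j,k$, the matrix $(M(s,t)_{jk})_{s,t\in S}$ has rank at most $r_k$. Rank is submultiplicative under entrywise products, so each of the $n!$ terms of $G$ has rank at most $r_1\cdots r_n$.
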